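# Every rational function has a stable barycentric representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second barycentric formula is numerically stable when its Lebesgue constant is small. We prove that this condition can always be met. A rational function of degree $n$ with no poles on an interval, or on a circle, has a barycentric representation whose Lebesgue constant on that set is at most that of polynomial interpolation at $n+1$ Chebyshev points. This bound does not depend on the poles, and it is best possible for every $n$. We also obtain logarithmic bounds, uniform in the poles, on unions of intervals and on piecewise smooth curves with corners. Finally, every set of real nodes has weights for which the Lebesgue constant is at most $1+\frac2\pi\log(n+1)$.

**Mathematics Subject Classification:** 65D05, 41A20, 65G50

## 1 Introduction

Distinct nodes $x_0,\dots,x_n$, values $y_0,\dots,y_n$ and nonzero weights $w_0,\dots,w_n$ define a rational function by means of the second barycentric formula

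$$
q(x;\mathbf x,\mathbf y,\mathbf w):=\sum_{k=0}^n\frac{w_ky_k}{x-x_k}\Big/\sum_{k=0}^n\frac{w_k}{x-x_k}. \tag{1}
$$

Every rational function of degree at most $n$ has this form, and in exact arithmetic any nodes which are not poles will do. In floating point arithmetic the choice matters. The sensitivity of (1) on a set $E$ is measured by the Lebesgue constant

$$
\Lambda:=\sup_{x\in E}\ \sum_{k=0}^n\Big|\frac{w_k}{x-x_k}\Big|\ \Big/\ \Big|\sum_{k=0}^n\frac{w_k}{x-x_k}\Big|. \tag{2}
$$

Higham [10] bounded the errors made in evaluating (1) in terms of $\Lambda$. Mascarenhas and Camargo [17] accounted for the rounding of the nodes and weights as well. In [18] they proved that (1) is backward stable, for rational functions as well as polynomials, provided that $\Lambda$ is small. For polynomials on $[-1,1]$ the Chebyshev points meet this proviso. The Lebesgue constant of $N$ Chebyshev points of the first kind is

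$$
\Gamma_N:=\frac1N\sum_{l=1}^{N}\frac1{\sin\frac{(2l-1)\pi}{2N}},
\qquad\text{and}\qquad
\frac2\pi\log N+0.96<\Gamma_N\le\frac2\pi\log N+1 \tag{3}
$$

(see [21, Section 1.3]).

Formula (1) is now also the standard representation for rational functions whose poles cluster extremely close to $E$, as in the AAA algorithm [20] and the minimax algorithms of [8]. These methods adapt the nodes to the function. The error bound in [8, Section 2.3] contains the quotient in (2), and the argument given there for its moderate size is heuristic. The stability theory therefore leaves two questions open. Given the poles, are there nodes for which $\Lambda$ is small? Given the nodes, are there such weights?

The logarithmic bounds that we know for the first question restrict the poles. Kalmykov and Lukashov [12] allow them to accumulate at finitely many points of $E$, under further conditions, and they review the earlier work, including that on real poles. Zhao and Xiang [23] use potential theory to treat nodes with a limiting density. For unrestricted poles, Fekete points give bounds which are powers of $n$. The second question was posed and studied numerically by Berrut and Mittelmann [1]. Logarithmic bounds are known for well spaced and quasi-equidistant nodes [3, 11].

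We answer both questions with no restriction on the poles or the nodes. When $E$ is an interval or a circle, we find the worst case exactly:

$$
\sup_{\text{poles}}\ \inf_{\text{nodes in }E}\ \Lambda\ =\ \Gamma_{n+1}\qquad\text{for every } n\ge1. \tag{4}
$$

Table 1 lists our bounds. Its second and third rows improve on the cited results even for polynomials.

**Table 1.** Bounds on the Lebesgue constant for degree $n$.

| Prescribed | Set $E$ | Closest earlier results | This article |
|---|---|---|---|
| any poles | interval or circle | $O(\log n)$ for restricted poles [12] | $\Gamma_{n+1}$, best possible |
| any poles | $m$ intervals | $c(E)\log n$ for polynomials [16]; restricted poles [12] | $m\Gamma_{n+1}+m-1$ |
| any poles | piecewise smooth curve | $O(\log^2n)$ for polynomials on an L-shaped arc [6] | $c(E)\,\Gamma_{n+1}$ |
| any nodes | $[x_0,x_n]$ | $O(\log n)$ for regularly spaced nodes [3, 11] | $1+\frac2\pi\log(n+1)$ |

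Section 2 gives an example and explains the method, and Section 3 fixes the notation. Section 4 contains the inequality on which everything else rests. We treat prescribed poles in Section 5, prescribed nodes in Section 6 and rounding errors in Section 7. All proofs are in Appendix A. The symbol ▲ marks the end of a statement.

## 2 Overview and motivation

The following family shows why the usual choices of nodes fail. It also turns out to be extremal in (4).

**Runge's case.** *The set $E$ is $[-1,1]$, the degree $n$ is even, and the denominator is $(x^2+\eta^2)^{n/2}$, with $\eta>0$ small.*

Take $n=2$. The nodes $-1,0,1$ are the Chebyshev points of the second kind. They are also the natural rational analogue of these points, namely the extrema of the equioscillating function $((1+2\eta^2)x^2-\eta^2)/(x^2+\eta^2)$. However, the function

$$
\frac{(1+\eta^2)\,x}{x^2+\eta^2}
$$

is bounded by $1$ at the nodes and exceeds $1/(2\eta)$ at $x=\eta$. Thus $\Lambda$ can be arbitrarily large with three nodes.

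On the other hand, the substitution $x=\eta\tan(\theta/2)$ turns the functions with this denominator into trigonometric polynomials. Equally spaced angles give the nodes $0$ and $\pm\sqrt3\,\eta$, for which $\Lambda=5/3=\Gamma_3$.

No such substitution is available when the poles cluster at many places and on many scales, and we do not look for a formula for the nodes. The nodes cut the interval into $n+2$ gaps, and we compare the maxima of the quotient in (2) over these gaps. There are two steps.

(a) *For all nodes and all poles, at least one of the maxima is at most $\Gamma_{n+1}$.* Choose points which interlace with the nodes. After a diagonal scaling, the map from the values of a polynomial at the nodes to its values at these points is an orthogonal matrix. Its signs form a triangular pattern, so taking absolute values of its entries multiplies its norm by at most $\Gamma_{n+1}$. The denominator is itself a polynomial of degree at most $n$, and so its two vectors of values have the same norm. This is why the poles disappear from the bound.

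(b) *A very short gap does not carry the largest maximum, unless that maximum is already small.* Hence, if all choices of nodes were bad, a topological argument would produce nodes for which all the maxima are equal. This contradicts (a).

Several ingredients are known. The orthogonality of scaled Cauchy matrices with interlacing points is classical (see [7]), and the identity behind it is used in the rational Remez algorithm [8, Section 4]. The norm of entrywise multiplication by a triangular pattern of signs was computed by Mathias [19]. The idea of equalizing the maxima is Bernstein's, and Kilgore and Cheney [13] proved the existence of equalizing nodes in Haar spaces. For trigonometric polynomials, (a) follows from the theorem of de Boor and Pinkus [2], whose proof counts zeros of derivatives. What we add is the use of the orthogonal matrix to prove (a) for all denominators at once, and the consequences of this inequality.

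## 3 Notation and conventions

Unless we say otherwise, $n\ge1$. We denote by $\mathcal P_n$ the complex polynomials of degree at most $n$, by $\mathbb T$ the unit circle and by $\|\cdot\|_E$ the supremum norm on $E$. Vectors have the Euclidean norm and matrices the spectral norm. We write $|C|$ for the matrix with entries $|C_{jk}|$, and similarly for vectors. Given nodes $\mathbf x$, we set

$$
\omega(z):=\prod_{k=0}^n(z-x_k),\qquad \ell_k(z):=\frac{\omega(z)}{\omega'(x_k)(z-x_k)}.
$$

Weights and denominators $Q\in\mathcal P_n$ determine each other through

$$
w_k=Q(x_k)/\omega'(x_k). \tag{5}
$$

With these weights the denominator of (1) is $Q/\omega$, and

$$
q=\sum_{k=0}^n y_kb_k,\qquad b_k:=Q(x_k)\,\ell_k/Q.
$$

Therefore (1) is the interpolant from the space $\mathcal R_Q:=\{P/Q:\ P\in\mathcal P_n\}$, and it reproduces every function in this space. We define

$$
S(z):=\sum_{k=0}^n|Q(x_k)\,\ell_k(z)|,\qquad L(z):=\frac{S(z)}{|Q(z)|},\qquad \Lambda_{E,\mathbf x,Q}:=\sup_{z\in E}L(z).
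$$

The last number is the constant (2). Suppose that $Q$ has no zeros in $E$ and that the nodes lie in $E$. Then $\Lambda_{E,\mathbf x,Q}\le G$ if and only if

$$
\|r\|_E\le G\max_k|r(x_k)|\qquad\text{for all } r\in\mathcal R_Q. \tag{6}
$$

When $E$ has more than $n$ points, (6) forces the $x_k$ to be distinct.

Let $\phi(z)=(az+b)/(cz+d)$ be a Möbius map which is finite on $E$. Then $P\mapsto P^\phi:=(cz+d)^n\,P\circ\phi$ is a bijection of $\mathcal P_n$, and (6) shows that

$$
\Lambda_{E,\mathbf x,Q^\phi}=\Lambda_{\phi(E),\phi(\mathbf x),Q}. \tag{7}
$$

A *piecewise smooth curve* is a set $E=\gamma([0,T])\subset\mathbb C$, where either $T=\pi/2$ (an arc), or $T=\pi$ and $\gamma(0)=\gamma(\pi)$ (a closed curve). We require $\gamma$ to be of class $C^2$ on each of finitely many closed intervals which cover $[0,T]$, and to satisfy

$$
|\gamma(\theta)-\gamma(\varphi)|\ge c\,|\sin(\theta-\varphi)| \tag{8}
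$$

for some $c>0$. This excludes self-intersections and cusps, but allows corners. For instance, simple polygons are piecewise smooth curves.

A *Fekete set* maximizes $|\det(f_l(x_k))|$ over $E^{n+1}$, for a basis $f_0,\dots,f_n$ of $\mathcal R_Q$. By Cramer's rule it has $\Lambda\le n+1$. Such sets do not solve our problem:

**Lemma 1.** For every $n$ there are $Q\in\mathcal P_n$ without real zeros and a Fekete set $\mathbf x$ for $\mathcal R_Q$ on $[-1,1]$ such that $\Lambda_{[-1,1],\mathbf x,Q}\ge\sqrt{n+1}$. ▲

## 4 The Lebesgue function at interlacing points

Let $x_0,\dots,x_n,t_0,\dots,t_n$ be distinct complex numbers and put $\tau(z):=\prod_{j=0}^n(z-t_j)$. We associate to these points the scaled Cauchy matrix

$$
C_{jk}:=\left|\frac{\omega(t_j)}{\tau'(t_j)}\right|^{1/2}\frac1{t_j-x_k}\left|\frac{\tau(x_k)}{\omega'(x_k)}\right|^{1/2},\qquad 0\le j,k\le n. \tag{9}
$$

This matrix does not involve the denominator, but it controls the smallest of the values $L(t_j)$ for all denominators:

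**Lemma 2.** For every $Q\in\mathcal P_n$ there is an index $j$ such that

$$
S(t_j)\le\|C\|\ \big\||C|\big\|\ |Q(t_j)|.\qquad▲
$$

**Lemma 3.** If the $x_k$ and $t_j$ are real and

$$
x_0<t_0<x_1<\dots<x_n<t_n\qquad\text{or}\qquad t_0<x_0<t_1<\dots<t_n<x_n,
$$

then $C$ is orthogonal and $\big\||C|\big\|\le\Gamma_N$ for every integer $N\ge n+1$. ▲

These two lemmas prove step (a) of Section 2. When the line is bent, each product in (9) may change by a factor which is exponential in $n$. Interlacing makes these changes cancel, up to a constant:

**Lemma 4.** For every piecewise smooth curve there is a constant $A=A(\gamma)\ge1$ with the following property. If $x_k=\gamma(\varphi_k)$ and $t_j=\gamma(\theta_j)$, with

$$
0<\varphi_0<\theta_0<\varphi_1<\dots<\varphi_n<\theta_n<T,
$$

then $\|C\|\le A$ and $\big\||C|\big\|\le A\,\Gamma_{n+1}$. ▲

## 5 Bounds for prescribed poles

Our main result is the following.

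**Theorem 1.** Let $E$ be a compact interval or a circle, and let $Q\in\mathcal P_n$ have no zeros in $E$. There are nodes $x_0,\dots,x_n\in E$ such that

$$
\Lambda_{E,\mathbf x,Q}\le\Gamma_{n+1}\le1+\frac2\pi\log(n+1).\qquad▲
$$

The zeros of $Q$ may be complex, multiple and arbitrarily close to $E$. If $Q$ is real and $E$ is a real interval, then the weights (5) are real. The same nodes and weights serve all functions with denominator $Q$, for example all entries of a transfer matrix. Moreover, for continuous $f$ Lebesgue's inequality gives

$$
\|f-q(\cdot\,;\mathbf x,f(\mathbf x),\mathbf w)\|_E\le(1+\Gamma_{n+1})\min_{r\in\mathcal R_Q}\|f-r\|_E .
$$

On several intervals we obtain a bound which depends neither on the poles nor on the lengths and positions of the intervals. Poles between the intervals are allowed.

**Theorem 2.** Let $E\subset\mathbb R$ be a union of $m$ compact intervals, possibly degenerate, with at least $n+2$ points. If $Q\in\mathcal P_n$ has no zeros in $E$, then there are nodes in $E$ such that

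$$
\Lambda_{E,\mathbf x,Q}\le m\,\Gamma_{n+1}+m-1.\qquad▲
$$

Some dependence on $m$ is necessary. Let $Q=1$ and let $E$ consist of $m=n+2$ Chebyshev points of the second kind. Their polynomial weights have moduli proportional to $\frac12,1,\dots,1,\frac12$ [22]. Any choice of nodes omits one point of $E$. At this point $L$ is the sum of the other moduli divided by the omitted one, which is at least $m-2$.

Rational approximation in the complex plane often takes place on a boundary with corners, at which the poles cluster. The next theorem covers this situation, with poles on either side of the curve.

**Theorem 3.** For every piecewise smooth curve $E$ there is a constant $c(E)$ such that, for every $n$ and every $Q\in\mathcal P_n$ without zeros in $E$, there are nodes in $E$ with

$$
\Lambda_{E,\mathbf x,Q}\le c(E)\,\Gamma_{n+1}.\qquad▲
$$

No such curve admits a bound smaller than $\Gamma_{n+1}$. This follows by rescaling from a theorem of Brutman and Pinkus:

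**Theorem 4.** Let $E$ be a piecewise smooth curve and $G<\Gamma_{n+1}$. There is a point $p\notin E$ such that $Q=(z-p)^n$ has $\Lambda_{E,\mathbf x,Q}>G$ for all nodes in $E$. The same inequality holds in Runge's case when $\eta$ is small enough. ▲

Theorems 1 and 4 together give (4).

## 6 Bounds for prescribed nodes

We now suppose that the nodes are imposed on us, by measurement or by rounding, and that we can choose the weights. No assumption is made on the spacing of the nodes.

**Theorem 5.** Let $x_0<\dots<x_n$ be real. There is a real $Q\in\mathcal P_n$, positive on $[x_0,x_n]$, such that

$$
\Lambda_{[x_0,x_n],\mathbf x,Q}\le1+\frac2\pi\log(n+1).
$$

If $n$ is even, then $Q$ can be chosen positive on the whole real line, with

$$
\Lambda_{\mathbb R,\mathbf x,Q}\le\Gamma_{n+1}.
$$

For even $n$ and $x_k=\tan\frac{(2k-n)\pi}{2(n+1)}$, no real weights have a smaller Lebesgue constant on $\mathbb R$. ▲

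For positive $Q$, the condition $\Lambda\le G$ reads $\sum_kQ(x_k)|\ell_k(t)|\le G\,Q(t)$ for all $t$ in the set, and this is linear in $Q$. Finding the weights is therefore a convex feasibility problem, and Theorem 5 says that it always has a solution.

## 7 Rounding errors

### 7.1 Rounded nodes and weights

The nodes in Theorem 1 need not be floating point numbers. Mascarenhas and Camargo [17, 18] showed that accuracy can be lost when rounded nodes are combined with the weights of the exact ones. We therefore use the weights (5) of the rounded nodes.

In this section $E=[-1,1]$, the polynomial $Q\in\mathcal P_n$ has no zeros in $E$, and $d(x)$ is the smaller of $1$ and the distance from $x$ to the zeros of $Q$. The following estimate of Markov type tells us how far a node may move.

**Lemma 5.** If $r\in\mathcal R_Q$, $x\in E$ and $|z-x|\le d(x)/(16n^2)$, then

$$
|r(z)-r(x)|\le135\,n^2\,\frac{|z-x|}{d(x)}\,\|r\|_E.\qquad▲
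$$

We use the standard model of arithmetic [9], with unit roundoff $\epsilon$ and no underflow or overflow. We suppose that each term of the sums in (1) takes part in at most $s$ additions. Thus $s=n$ for recursive summation and $s=\lceil\log_2(n+1)\rceil$ for pairwise summation. At a node, the stored value is returned.

**Theorem 6.** Let $Q$ be real, let $\mathbf x$ be as in Theorem 1, and let $\hat x_k\in E$ be floating point numbers with

$$
|\hat x_k-x_k|\le\frac{d(x_k)}{270\,n^2\,\Gamma_{n+1}}. \tag{10}
$$

Then the $\hat x_k$ are distinct and $\Lambda_{E,\hat{\mathbf x},Q}\le2\Gamma_{n+1}$.

Moreover, let $r\in\mathcal R_Q$ be real. Let $\hat y_k$ be the rounded value of $r(\hat x_k)$, and let $\hat w_k$ be the rounded value of the weight (5) for the nodes $\hat{\mathbf x}$. If $5(s+6)\Gamma_{n+1}\epsilon\le1$, then for every floating point number $x\in E$,

$$
\big|\mathrm{fl}\big(q(x;\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf w})\big)-r(x)\big|\le10\,(s+6)\,\Gamma_{n+1}\,\epsilon\,\|r\|_E.\qquad▲
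$$

With pairwise summation the error is $O(\epsilon\log^2n)\,\|r\|_E$, and the poles enter only through (10).

For example, suppose that the zeros of $Q$ are purely imaginary, as in Zolotarev's approximations to the sign function. Then $d(x)\ge|x|$, and rounding to nearest satisfies (10) whenever $270\,n^2\Gamma_{n+1}\epsilon\le1$. For $\epsilon=2^{-53}$ this covers all $n\le10^6$. With pairwise summation the error is then below $3\times10^{-13}\,\|r\|_E$, however close to the interval the poles are.

### 7.2 Final remarks

Our proof of Theorems 1–3 is topological. The bound can be checked for any proposed nodes by evaluating (2), but we do not have an algorithm which provably finds such nodes in polynomial time. Nor do we claim that the nodes chosen by the AAA algorithm satisfy these bounds.

Theorem 5 concerns conditioning only, and says nothing about the order of approximation of the resulting interpolant. In Theorem 6, preparing correctly rounded weights and values may require higher precision, once and off-line. Finally, we do not know the optimal joint dependence on $m$ and $n$ in Theorem 2.

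## Appendix A Proofs

We use three published results.

* **The KKM lemma** [15]. If closed sets $W_0,\dots,W_d$ cover a $d$-dimensional simplex, and each $W_j$ is disjoint from the $j$th facet, then the $W_j$ have a common point.
* **Klee's theorem** [14]. Let $K_0,\dots,K_n$, with $n\ge1$, be compact convex subsets of a Euclidean space. If their union is convex and every $n$ of them have a common point, then all of them have a common point.
* **The theorem of Brutman and Pinkus** [4, 5]. Among all sets of $N$ nodes on $\mathbb T$, the $N$th roots of unity minimize the Lebesgue constant of polynomial interpolation on $\mathbb T$.

We also need two more lemmas. After stating them, we prove the lemmas and then the theorems.

**Lemma 6.** Let $\gamma:[a,b]\to\mathbb C$ be Lipschitz, and injective on $(a,b)$. Let $K\subset[a,b]$ be a compact set such that $E=\gamma(K)$ has at least $n+2$ points, and let $Q\in\mathcal P_n$ have no zeros in $E$. Let $G>1$, and suppose that the nodes $x_k=\gamma(\varphi_k)$ satisfy

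$$
\min_{0\le j\le n}L(\gamma(\theta_j))\le G \tag{11}
$$

whenever $a<\varphi_0<\theta_0<\dots<\varphi_n<\theta_n\le b$ and all $\theta_j\in K$. Then there are $a<\varphi_0<\dots<\varphi_n<b$ such that $L\le G$ on $E$ and each interval $(\varphi_{k-1},\varphi_k)$, $1\le k\le n$, meets $K$. ▲

**Lemma 7.** Let $Q\in\mathcal P_n$ have no zeros in $\mathbb T$, and let compact sets $E_l$ converge to $\mathbb T$ in the Hausdorff metric. If each $E_l$ contains nodes with $\Lambda_{E_l,\mathbf x,Q}\le G$, then $\mathbb T$ contains nodes with $\Lambda_{\mathbb T,\mathbf x,Q}\le G$. ▲

### A.1 Proofs of the lemmas

**Proof of Lemma 1.** Take any nodes in $[-1,1]$ and any other point $t\in[-1,1]$. The polynomial $\sum_k\ell_k(x)^2/\ell_k(t)^2$ is positive on $\mathbb R$ and has degree $2n$. Hence it equals $|Q(x)|^2$ for some $Q\in\mathcal P_n$. Since $|Q(x_k)|=1/|\ell_k(t)|$, we have $\sum_k|b_k|^2=1$ on $\mathbb R$.

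By Hadamard's inequality, $|\det(b_k(\xi_j))|\le1$ for all real $\xi_0,\dots,\xi_n$. Equality holds at the nodes, so they form a Fekete set. Finally, $|b_k(t)|=(n+1)^{-1/2}$ for all $k$, and $L(t)=\sqrt{n+1}$. ∎

**Proof of Lemma 2.** Define

$$
\mu_k:=\frac1{|\tau(x_k)\,\omega'(x_k)|},\qquad \nu_j:=\frac1{|\omega(t_j)\,\tau'(t_j)|},
$$

and, for $P\in\mathcal P_n$, the vectors $u(P):=(\sqrt{\mu_k}\,P(x_k))_k$ and $v(P):=(\sqrt{\nu_j}\,P(t_j))_j$. Lagrange's formula for each of the two sets of points reads

$$
P(t_j)=\sum_k\frac{\omega(t_j)\,P(x_k)}{\omega'(x_k)(t_j-x_k)},\qquad
P(x_k)=\sum_j\frac{\tau(x_k)\,P(t_j)}{\tau'(t_j)(x_k-t_j)}.
$$

Comparing with (9), we find unitary diagonal matrices $D_1,\dots,D_4$, independent of $P$, such that

$$
v(P)=D_1CD_2\,u(P),\qquad u(P)=D_3C^{T}D_4\,v(P). \tag{12}
$$

The same computation gives $\sqrt{\nu_j}\,|\ell_k(t_j)|=|C_{jk}|\sqrt{\mu_k}$. Thus the vector $(\sqrt{\nu_j}\,S(t_j))_j$ equals $|C|\,|u(Q)|$. Using the second identity in (12), we obtain

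$$
\sum_j\nu_jS(t_j)^2\le\big\||C|\big\|^2\,\|u(Q)\|^2\le\big\||C|\big\|^2\,\|C\|^2\sum_j\nu_j|Q(t_j)|^2.
$$

The $\nu_j$ are positive, so the inequality between the two outer sums holds for at least one of their terms. ∎

**Proof of Lemma 3.** Consider the divided difference at the $2n+2$ points $x_k,t_j$. Its coefficients are the values of $1/(\omega\tau)'$ at these points. They have moduli $\mu_k$ and $\nu_j$, and their signs alternate along the line. Hence they have one sign at all the $x_k$ and the opposite sign at all the $t_j$.

For $P\in\mathcal P_n$, the restriction of $|P|^2$ to $\mathbb R$ is a polynomial of degree at most $2n$, and this divided difference annihilates it. Therefore $\|u(P)\|=\|v(P)\|$. Since $u(P)$ ranges over $\mathbb C^{n+1}$, equation (12) shows that the real matrix $C$ is orthogonal.

Exchanging the two sets of points replaces $C$ by $-C^T$, so we may assume that $x_0<t_0$. Then $C_{jk}$ is positive for $j\ge k$ and negative for $j<k$. For each of the $N$ roots $\zeta$ of $\zeta^N=-1$, put

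$$
c_\zeta:=\frac1N\sum_{l=0}^{N-1}\zeta^{-l}=\frac2{N(1-\zeta^{-1})}.
$$

These roots are $e^{i(2l-1)\pi/N}$, $1\le l\le N$, and so $\sum_\zeta|c_\zeta|=\Gamma_N$.

Since $\sum_\zeta\zeta^l=0$ for $0<|l|<N$, we have $\sum_\zeta c_\zeta\zeta^d=1$ for $0\le d<N$. Since $\zeta^{-N}=-1$, the same sum equals $-1$ for $-N\le d<0$. Taking $d=j-k$, we conclude that

$$
|C|=\sum_\zeta c_\zeta\,D_\zeta\,C\,D_\zeta^{-1},\qquad D_\zeta:=\mathrm{diag}(1,\zeta,\dots,\zeta^n).
$$

Each $D_\zeta CD_\zeta^{-1}$ is unitary, and the triangle inequality gives $\big\||C|\big\|\le\Gamma_N$. ∎

**Proof of Lemma 4.** In this proof, "bounded" means bounded by a constant which depends only on $\gamma$. If the curve is closed, we extend $\gamma$ with period $\pi$. Set

$$
F(\theta,\varphi):=\frac{\gamma(\theta)-\gamma(\varphi)}{\sin(\theta-\varphi)}.
$$

By (8), $|F|\ge c$. For $0<|\varphi-\theta|\le\pi/2$ we have

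$$
F(\theta,\varphi)=\frac{\varphi-\theta}{\sin(\varphi-\theta)}\int_0^1\gamma'\big(\theta+\sigma(\varphi-\theta)\big)\,d\sigma. \tag{13}
$$

This range contains all pairs of parameters of an arc. For a closed curve it contains a full period of $|F(\theta,\cdot)|$.

The first factor in (13) is smooth. As a function of $\varphi$, the integral has total variation at most that of $\gamma'$ over the range of $\varphi$, and this is bounded because $\gamma$ is piecewise $C^2$. Hence $\log|F(\theta,\cdot)|$ is bounded and has bounded variation, uniformly in $\theta$.

Let $C^0$ be the matrix (9) for the real points $-\cot\varphi_k$ and $-\cot\theta_j$. These points interlace, so Lemma 3 applies to $C^0$. We substitute

$$
\gamma(\theta)-\gamma(\varphi)=F(\theta,\varphi)\,\sin\theta\,\sin\varphi\ (\cot\varphi-\cot\theta)
$$

for every difference in (9). Let $R:=\prod_l\sin\varphi_l/\sin\theta_l$. The sines contribute the factor $R\sin^2\theta_j$ to $|\omega(t_j)/\tau'(t_j)|$, the factor $R^{-1}\sin^2\varphi_k$ to $|\tau(x_k)/\omega'(x_k)|$, and the factor $\sin\theta_j\sin\varphi_k$ to $t_j-x_k$. These factors cancel, and we obtain

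$$
C_{jk}=\alpha_j\,H_{jk}\,C^0_{jk}\,\beta_k,\qquad H_{jk}:=1/F(\theta_j,\varphi_k), \tag{14}
$$

where $\alpha_j,\beta_k>0$ and

$$
\alpha_j^2=|F(\theta_j,\varphi_j)|\prod_{l\ne j}\frac{|F(\theta_j,\varphi_l)|}{|F(\theta_j,\theta_l)|},\qquad
\beta_k^2=|F(\varphi_k,\theta_k)|\prod_{l\ne k}\frac{|F(\varphi_k,\theta_l)|}{|F(\varphi_k,\varphi_l)|}.
$$

The intervals $[\varphi_l,\theta_l]$ are disjoint. The logarithm of each product is therefore at most the variation of $\log|F|$ in its second argument, and $\alpha_j$ and $\beta_k$ are bounded. Since $|H_{jk}|\le1/c$, the entries of $|C|$ are at most a bounded multiple of those of $|C^0|$. Lemma 3 now gives the bound on $\big\||C|\big\|$.

To bound $\|C\|$, it suffices by (14) to bound the norm of the matrix $(H_{jk}C^0_{jk})$. Split $[0,T]$ into a fixed number of disjoint intervals, of length at most $\pi/2$, on whose closures $\gamma$ is $C^2$. Split the matrix into blocks according to the intervals which contain $\theta_j$ and $\varphi_k$. Every block of $C^0$ has norm at most $1$.

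If the two intervals are different, then all entries of the block of $C^0$ have the same sign. The corresponding block of $|C^0|$ thus has norm at most $1$, and the block of $(H_{jk}C^0_{jk})$ has norm at most $1/c$.

If the two intervals are the same, then (13) and $|F|\ge c$ show that $1/F$ is Lipschitz on their product, with a bounded constant $B$. Let $k_0$ be the first column of the block, and write

$$
H_{jk}=H_{jk_0}+\sum_{l>k_0}(H_{jl}-H_{j,l-1})\,\mathbf 1_{k\ge l},
$$

where $l$ runs over the columns of the block. Entrywise multiplication by the term with index $l$ sets some columns to zero and scales the rows by numbers of modulus at most $B(\varphi_l-\varphi_{l-1})$. The first term scales the rows by numbers of modulus at most $1/c$. The block therefore has norm at most $1/c+B\pi/2$. Adding the blocks completes the proof. ∎

**Proof of Lemma 5.** Write $d=d(x)$ and take an interval $J\subset E$ of length $d/2$ which contains $x$. Let $u$ be an affine coordinate in which $J$ is $[-1,1]$. It multiplies distances by $4/d$, so the zeros of $Q$ have $|u|\ge3$.

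Put $u=(\xi+1/\xi)/2$ with $|\xi|\ge1$. As a function of $\xi$, $r$ is bounded by $\|r\|_E$ on the unit circle. Outside this circle it has at most $n$ poles $p$, counting multiplicities and including infinity, and they all satisfy $|p|\ge5$. By the maximum principle,

$$
|r|\le\|r\|_E\prod_p\left|\frac{1-\bar p\,\xi}{\xi-p}\right|,
$$

where the factor for $p=\infty$ is $|\xi|$. For $1\le|\xi|\le1+1/n$, each factor with finite $p$ is at most

$$
\frac{|p||\xi|-1}{|p|-|\xi|}=1+\frac{(|p|+1)(|\xi|-1)}{|p|-|\xi|}\le1+\frac2n,
$$

and the same bound holds for $p=\infty$. Thus $|r|\le e^2\|r\|_E$ in the corresponding ellipse in the $u$ plane.

This ellipse contains all points within $1/(4n^2)$ of $[-1,1]$. In the original variable, it contains the disc with center $x$ and radius $d/(16n^2)$. We apply Schwarz's lemma to $r-r(x)$ on this disc, and note that $16(e^2+1)<135$. ∎

**Proof of Lemma 6.** Let $q_0:=\min_E|Q|>0$. Since $\|P/Q\|_E$ is a norm on the finite dimensional space $\mathcal P_n$, there is a constant $M$ such that

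$$
|P(\gamma(\theta))-P(\gamma(\theta'))|\le Mq_0\,|\theta-\theta'|\ \|P/Q\|_E \tag{15}
$$

for all $P\in\mathcal P_n$ and $\theta,\theta'\in[a,b]$. Choose $\rho>0$ such that $K$ contains $n+2$ points at mutual distances at least $2\rho$. Then choose $h>0$ with

$$
(n+2)h<b-a,\qquad h<\rho,\qquad 2Mh<1-1/G.
$$

The parameters $\varphi_k$ determine the $n+2$ gaps

$$
I_0:=[a,\varphi_0),\qquad I_j:=(\varphi_{j-1},\varphi_j)\quad(1\le j\le n),\qquad I_{n+1}:=(\varphi_n,b].
$$

The parameter vectors for which all gaps have length at least $h$ form a simplex $\Sigma$ of dimension $n+1$. Its $j$th facet is given by $|I_j|=h$. On $\Sigma$ we define

$$
L_j:=\max\Big\{1,\ \sup_{\theta\in K\cap I_j}L(\gamma(\theta))\Big\},\qquad
e_j:=\max\Big\{0,\ \sup_{\theta\in K\cap I_j}\min_k|\theta-\varphi_k|\Big\},
$$

and also $\Lambda:=\max_jL_j$ and $e_*:=\max_je_j$.

If $\theta\in K$ is one of the $\varphi_k$, then $L(\gamma(\theta))=1$. Hence the function which equals $L(\gamma(\theta))$ for $\theta\in I_j$, and $1$ otherwise, is continuous on $K\times\Sigma$. It follows that $L_j$ is continuous on $\Sigma$, and the same argument applies to $e_j$. We have $L\le\Lambda$ on $E$. We also have $e_*\ge\rho$, because each $\varphi_k$ is closer than $\rho$ to at most one of the $n+2$ chosen points.

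The closed sets

$$
W_j:=\{\Lambda\ge G\ \text{ and }\ L_j=\Lambda\}\ \cup\ \{\Lambda\le G\ \text{ and }\ e_j=e_*\},\qquad 0\le j\le n+1,
$$

cover $\Sigma$. We claim that $W_j$ is disjoint from the $j$th facet. On this facet $e_j\le h<e_*$, which excludes the second part of $W_j$.

To exclude the first part, take $\theta\in K\cap I_j$, put $t=\gamma(\theta)$, and choose $l$ with $|\theta-\varphi_l|\le h$. There are numbers $\sigma_k$ of modulus one for which $P:=\sum_k\sigma_kQ(x_k)\ell_k$ satisfies $P(t)=S(t)$. We have $\|P/Q\|_E\le\Lambda$ and $|P(x_l)|=|Q(x_l)|$. Applying (15) first to $P$ and then to $Q$, we get

$$
S(t)\le|Q(x_l)|+Mq_0h\Lambda\le|Q(t)|+Mq_0h\,(1+\Lambda).
$$

Since $\Lambda\ge1$, it follows that $L_j\le1+2Mh\Lambda$. When $\Lambda\ge G$ this gives $L_j<1+\Lambda-\Lambda/G\le\Lambda$, and the claim is proved.

By the KKM lemma, some point of $\Sigma$ lies in all the $W_j$. If $\Lambda>G$ at this point, then $L_j=\Lambda>G$ for every $j$. We could then choose $\theta_j\in K\cap I_{j+1}$ with $L(\gamma(\theta_j))>G$ for $0\le j\le n$, contrary to (11). Therefore $\Lambda\le G$. For each $j$ we now have either $L_j=G>1$ or $e_j=e_*>0$, and in both cases $I_j$ meets $K$. ∎

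**Proof of Lemma 7.** Along a subsequence, the nodes converge to points $x_0,\dots,x_n\in\mathbb T$. Each $r\in\mathcal R_Q$ is continuous near $\mathbb T$, so $\|r\|_{E_l}\to\|r\|_{\mathbb T}$. Thus (6) passes to the limit. In particular, the limit points are distinct. ∎

### A.2 Proofs of the theorems

**Proof of Theorem 1.** If $E=[a,b]$, we apply Lemma 6 with $\gamma(\theta)=\theta$, $K=E$ and $G=\Gamma_{n+1}>1$. Hypothesis (11) holds by Lemmas 2 and 3.

If $E$ is a circle, we may assume that $E=\mathbb T$. For $\eta>0$, the map

$$
\phi_\eta(z):=\frac{z-i\eta}{z+i\eta}
$$

sends $[-1,1]$ onto an arc of $\mathbb T$, and these arcs converge to $\mathbb T$ as $\eta\to0$. By (7) and the case of an interval, each arc contains nodes whose Lebesgue constant on that arc is at most $\Gamma_{n+1}$. Lemma 7 completes the proof. ∎

**Proof of Theorem 2.** Write $\Gamma=\Gamma_{n+1}$ and let $[a,b]$ be the convex hull of $E$. We apply Lemma 6 with $\gamma(\theta)=\theta$, $K=E$ and $G=\Gamma$. Again (11) holds by Lemmas 2 and 3, which allow $Q$ to vanish at a node.

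We obtain nodes with $L\le\Gamma$ on $E$ and with a point of $E$ between any two of them. Each component of $[a,b]\setminus E$ therefore contains at most one node. So the set $V:=\{k:\ x_k\notin E\}$ has $v\le m-1$ elements. If $v=0$ we are done.

Otherwise, consider the space

$$
X:=\{f\in\mathcal R_Q:\ f(x_k)=0\ \text{ for all } k\notin V\}.
$$

It has dimension $v$, and so does its restriction to $E$. Choose $\xi_1,\dots,\xi_v\in E$ to maximize the modulus of the determinant of the values of a basis of $X$. By Cramer's rule, $\|f\|_E\le v\max_l|f(\xi_l)|$ for all $f\in X$.

We replace the nodes outside $E$ by the $\xi_l$. Suppose that $r\in\mathcal R_Q$ satisfies $|r|\le1$ at the resulting $n+1$ points. With the $b_k$ of the original nodes, the function $r_1:=\sum_{k\notin V}r(x_k)\,b_k$ has $\|r_1\|_E\le\Gamma$. The difference $r-r_1$ lies in $X$ and is bounded by $1+\Gamma$ at the $\xi_l$. Hence

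$$
\|r\|_E\le\Gamma+v(1+\Gamma)\le m\Gamma+m-1,
$$

and the theorem follows from (6). ∎

**Proof of Theorem 3.** We apply Lemma 6 with $K=[0,T]$ and $G=A^2\Gamma_{n+1}$. Lemmas 2 and 4 give (11) when $\theta_n<T$, and the case $\theta_n=T$ follows by continuity. Thus we can take $c(E)=A^2$. ∎

**Proof of Theorem 4.** Let $N=n+1$. For the $N$th roots of unity, $|\ell_k(z)|=|z^N-1|/(N|z-x_k|)$. At $z=e^{i\pi/N}$ these numbers add up to $\Gamma_N$. By the theorem of Brutman and Pinkus,

$$
\Lambda_{\mathbb T,\mathbf x,1}\ge\Gamma_N\qquad\text{for all nodes in }\mathbb T. \tag{16}
$$

After a rigid motion, we may assume that $0$ is an interior point of a smooth piece of $E$, with a horizontal tangent. By (8), the part of $E$ near $0$ belongs to this piece. As $\eta\to0$, the sets $E/\eta$ therefore converge to $\mathbb R\cup\{\infty\}$ on the Riemann sphere. Consequently $-i\eta\notin E$ for small $\eta$, and $\phi_\eta(E)\to\mathbb T$.

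Suppose that, for a sequence of $\eta$ tending to zero, $E$ contained nodes with $\Lambda_{E,\mathbf x,(z+i\eta)^n}\le G$. By (7), $\phi_\eta(E)$ would contain nodes with Lebesgue constant at most $G$ for the denominator $1$. Lemma 7 would then contradict (16). So we can take $p=-i\eta$, for any small enough $\eta$.

In Runge's case, $(x^2+\eta^2)^{n/2}$ and $(x+i\eta)^n$ have the same modulus on $[-1,1]$, and hence the same Lebesgue constants. ∎

**Proof of Theorem 5.** *Even $n$.* Fix $N$ and write $\Gamma=\Gamma_N$. We prove the following by induction on the even integers $0\le n<N$: for any real nodes $x_0<\dots<x_n$ there is a $Q\in\mathcal P_n$, positive on $\mathbb R$, such that $S\le\Gamma Q$ on $\mathbb R$. Taking $N=n+1$ then gives the stated bound. For $n=0$ we take $Q=1$.

Let $n\ge2$. Consider the simplex $\Delta$ of real $Q\in\mathcal P_n$ with all $Q(x_k)\ge0$ and $\sum_kQ(x_k)=1$. On $\Delta$, the function $S=\sum_kQ(x_k)|\ell_k|$ depends linearly on $Q$. Define

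$$
U_0:=\mathbb R\setminus(x_0,x_n),\qquad U_j:=[x_{j-1},x_j]\quad(1\le j\le n),
$$

and the compact convex sets

$$
K_j:=\{Q\in\Delta:\ S\le\Gamma Q\ \text{ on } U_j\}.
$$

We first show that the $K_j$ cover $\Delta$. Their union is closed, so it suffices to consider $Q$ with all $Q(x_k)>0$. In this case $S>0$ on $\mathbb R$, and the continuous function $Q/S$ equals $1$ at the nodes. Suppose that $Q$ lies in no $K_j$. Each component of $U_j$ contains a node, so the intermediate value theorem gives a point of $U_j$ at which $0<Q/S<1/\Gamma$. These $n+1$ points interlace with the nodes, in one of the two orders in Lemma 3. This contradicts Lemmas 2 and 3.

Next we show that, for each $j$, the sets $K_l$ with $l\ne j$ have a common point. Let $x'$ and $x''$ be the two boundary points of $U_j$. Put $g(x):=\pm(x-x')(x-x'')$, with the sign for which $g\ge0$ on all $U_l$ with $l\ne j$. The induction hypothesis, applied to the other $n-1$ nodes, gives a positive $\tilde Q\in\mathcal P_{n-2}$ with $\tilde S\le\Gamma\tilde Q$.

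For each of these other nodes we have $g(x_k)>0$ and $g(x_k)\,\ell_k=g\,\tilde\ell_k$. Thus $Q:=g\tilde Q$ satisfies

$$
S=|g|\,\tilde S\le\Gamma\,|g|\,\tilde Q=\Gamma Q\qquad\text{on } U_l,\quad l\ne j.
$$

A positive multiple of $Q$ lies in $\Delta$, and it is the required common point.

By Klee's theorem there is a $Q\in\Delta$ with $S\le\Gamma Q$ on $\mathbb R$. Choose $k$ with $Q(x_k)>0$. Then $Q\ge Q(x_k)|\ell_k|/\Gamma\ge0$. A real zero of the nonnegative polynomial $Q$ would be multiple, and would therefore be a multiple zero of $\ell_k$. There are none, so $Q$ is positive and the induction is complete.

*Odd $n$.* The even case gives a positive $\tilde Q\in\mathcal P_{n-1}$ for the nodes $x_0,\dots,x_{n-1}$, with $\sum_{k<n}|\tilde b_k|\le\Gamma_n$ on $\mathbb R$. For $\eta>0$, let $Q(x):=(x_n+\eta-x)\,\tilde Q(x)$. For $t\in[x_0,x_n]$, put $\kappa:=(x_n-t)/(x_n+\eta-t)\in[0,1)$. Then

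$$
|b_k(t)|=\kappa\Big(1+\frac\eta{x_n-x_k}\Big)|\tilde b_k(t)|\quad(k<n),\qquad |b_n(t)|=(1-\kappa)\,\psi(t),
$$

where $\psi:=\tilde Q(x_n)\,|\ell_n|/\tilde Q$.

The function $\psi$ does not depend on $\eta$, it is Lipschitz on $[x_0,x_n]$, and $\psi(x_n)=1$. Since $(1-\kappa)(x_n-t)\le\eta$, we obtain, uniformly in $t$,

$$
L(t)\le\kappa\,\Gamma_n+(1-\kappa)+O(\eta)\le\Gamma_n+O(\eta).
$$

By (3), this is less than $1+\frac2\pi\log(n+1)$ when $\eta$ is small.

*Sharpness.* Let $n$ be even, $N=n+1$, $\theta_k=(2k-n)\pi/N$ and $x_k=\tan(\theta_k/2)$. Consider real weights whose Lebesgue constant $\Lambda$ on $\mathbb R$ is finite. The corresponding $Q$ has no real zeros, and we may take it positive.

Multiplication by $\cos^n(\theta/2)$ turns a polynomial of degree at most $n$ in $x=\tan(\theta/2)$ into a trigonometric polynomial of degree at most $n/2$. It turns $Q$ into a nonnegative $Y(\theta)$. It turns $Q(x_k)\ell_k$ into $Y(\theta_k)D(\theta-\theta_k)$, where $D(\theta):=\sin(N\theta/2)/(N\sin(\theta/2))$. Therefore

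$$
\sum_kY(\theta_k)\,|D(\theta-\theta_k)|\le\Lambda\,Y(\theta)
$$

for $|\theta|<\pi$, and for $\theta=\pi$ by continuity. We add these inequalities over the $N$ points $\theta=\theta_j+\pi/N$. The left side becomes $\Gamma_N\sum_kY(\theta_k)$. The right side becomes $\Lambda\sum_kY(\theta_k)$, because the sum of $Y$ over any $N$ equally spaced points is $N$ times its mean. Hence $\Lambda\ge\Gamma_N$. ∎

**Proof of Theorem 6.** Write $\Gamma=\Gamma_{n+1}$. For $r\in\mathcal R_Q$, Lemma 5 and (10) give $|r(\hat x_k)-r(x_k)|\le\|r\|_E/(2\Gamma)$. By (6),

$$
\|r\|_E\le\Gamma\max_k|r(\hat x_k)|+\tfrac12\|r\|_E.
$$

This shows that the $\hat x_k$ are distinct and that $\Lambda_{E,\hat{\mathbf x},Q}\le2\Gamma$.

The rest follows Higham's argument [10]. The bound is clear at the nodes, so let $x$ be another floating point number in $E$. Let $b_k=b_k(x)$ be the values of the cardinal functions for $\hat{\mathbf x}$ and $Q$, and let $y_k=r(\hat x_k)$. Then

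$$
\sum_kb_k=1,\qquad\sum_kb_ky_k=r(x),\qquad\sum_k|b_k|\le2\Gamma.
$$

Each term of the numerator of (1) is affected by at most $s+6$ roundings. Two come from the stored data, three from forming the term, $s$ from the summation and one from the final division. The terms of the denominator are affected by fewer. By [9, Lemma 3.1], the computed value is

$$
\frac{\sum_kb_ky_k(1+\delta_k)}{\sum_kb_k(1+\delta_k')},\qquad
|\delta_k|,\,|\delta_k'|\le\delta:=\frac{(s+6)\epsilon}{1-(s+6)\epsilon}.
$$

The hypothesis gives $\delta\le\frac54(s+6)\epsilon$ and $2\Gamma\delta\le\frac12$. Subtracting $r(x)$, we find that the error is

$$
\left|\frac{\sum_kb_k\big(y_k\delta_k-r(x)\,\delta_k'\big)}{1+\sum_kb_k\delta_k'}\right|\le\frac{4\Gamma\delta\,\|r\|_E}{1-2\Gamma\delta}\le10\,(s+6)\,\Gamma\,\epsilon\,\|r\|_E .\qquad∎
$$
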